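\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\GL}{\textnormal{GL}_2}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{covol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\title{Heights and isogenies of modular abelian varieties\\ of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
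We study the effective Shafarevich conjecture for abelian varieties over $\QQ$ of product $\GL$-type as the dimension $g$ tends to infinity. For a fixed set of bad primes, we bound the stable Faltings height by $O(g^2\log g)$, and we give examples of height at least of order $g\log g$. We show that two isogenous varieties of this kind are joined by an isogeny of degree $\exp(O(g\log g))$, which is optimal. We also prove Frey's height conjecture, with an absolute constant, on average at every level. The proofs combine modularity with integral Hodge--Tate theory, and they use no Diophantine approximation.
\end{abstract}

\section{Introduction}

Von K\"anel \cite{vK} deduced from Serre's modularity conjecture an explicit height bound for abelian varieties over $\QQ$ of product $\GL$-type, in terms of the dimension and the primes of bad reduction. In fixed dimension, such bounds fall within the scope of Vojta's conjecture, effective forms of which were announced in December 2026 \cite{Al,OAI}. Most modular abelian varieties, however, have large dimension, and they are the subject of this paper.

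Over complex function fields, the Arakelov inequality bounds the height linearly in the dimension; see \cite{De}. Its analogue over $\QQ$ is Frey's height conjecture \cite{Fr} with an absolute constant:
\begin{equation}\label{eq:frey}
h(A)\leq c\log N_A .
\end{equation}
Here $h(A)$ is the Faltings height and $N_A$ is the conductor of $A$. For simple varieties of $\GL$-type we prove (\ref{eq:frey}) on average, and we prove it for the difference of any two heights in an isogeny class. We do not prove (\ref{eq:frey}) for every such $A$. For a fixed set of bad primes, our general bound exceeds the expected one by a factor $\dim A$.

\subsection{Effective Shafarevich conjecture}

Let $S$ be a non-empty open subscheme of $\textnormal{Spec}(\ZZ)$. Let $N_S$ be the product of the primes not in $S$, and let $s$ be their number. An abelian variety of dimension $g$ is of $\GL$-type if its endomorphism algebra contains a number field of degree $g$. It is of product $\GL$-type if it is isogenous to a product of such varieties. We use the same terms for an abelian scheme over $S$ and for its generic fiber, and we write $h_F$ for the stable Faltings height. Theorem \ref{thm:es} and Proposition \ref{prop:lower} give the following result.

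\medskip
\noindent{\bf Theorem A.} \emph{There is an effective absolute constant $c$ with the following properties.
\begin{itemize}
\item[(i)] Every abelian scheme $A$ over $S$ of product $\GL$-type and of relative dimension $g$ satisfies $h_F(A)\leq cN_S^4\,g^2\log(2g)$.
\item[(ii)] If $2\mid N_S$, then for every $g$ there is such an $A$ with $h_F(A)\geq \frac18 g\log g-cg$.
\end{itemize}}

The bound of \cite[Theorem B]{vK} is $(3g)^{144g}N_S^{24}$. A refinement in \cite{vK} is polynomial in $g$, with exponent $72s+1$, and it is observed there that the growth must be at least linear. Part (i) replaces this exponent by $2$ for every $S$, up to a logarithm. Part (ii) shows that no linear bound exists.

\subsection{Isogeny estimates}

Each simple abelian variety over $\QQ$ of $\GL$-type is attached to a newform, and so it has a level. The next statement is contained in Theorem \ref{thm:iso}, Lemma \ref{lem:level} and Proposition \ref{prop:lower}.

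\medskip
\noindent{\bf Theorem B.} \emph{Let $A$ and $A'$ be isogenous abelian varieties over $\QQ$ of product $\GL$-type and of dimension $g$. Let $N$ be a common multiple of the levels of their simple factors. Then there is an isogeny $A\to A'$ of degree at most $N^{cg}$, with $c$ absolute and effective. If $A$ extends to an abelian scheme over $S$, then one may take the degree to be at most
$$(2g)^{csg}N_S^{cg}.$$
If $2\mid N_S$, then for every $g\geq16$ there is a pair of such schemes for which the least degree is at least $(g/16)^{g/4}$.}
\medskip

Thus, when $2\mid N_S$, the logarithm of the optimal bound has exact order $g\log g$. The estimate in \cite{vK} is $(14g)^{(12g)^5}N_S^{(37g)^3}$. It rests on the transcendence results of Masser--W\"ustholz \cite{MW} and Gaudron--R\'emond \cite{GR}. If $A$ is simple of level $N$, then $N_A=N^g$, and Theorem B gives $|h(A)-h(A')|\leq c\log N_A$.

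\subsection{Frey's height conjecture on average}

We write $g_f$ for the degree of the coefficient field of a newform $f$. Theorem \ref{thm:av} implies the following.

\medskip
\noindent{\bf Theorem C.} \emph{There is an effective absolute constant $c$ such that the following holds for all $N$ and all $t>0$. For all but a proportion at most $c/t$ of the weight two newforms $f$ of level dividing $N$, every abelian variety $A$ in the isogeny class attached to $f$ satisfies $h(A)\leq t\,g_f\log N$.}
\medskip

One may also restrict the character of $f$ to any Galois orbit. For the whole Jacobian $J_0(N)$ with $N$ square-free, sharper estimates are due to Ullmo \cite{Ul} and Jorgenson--Kramer \cite{JK}.

For fixed $g$ we claim no improvement of the best known dependence on $N_S$. For elliptic curves one has the better bounds of \cite{MP,vK,Pa}, and Vojta's conjecture predicts a bound linear in $\log N_S$. That conjecture concerns one variety at a time, and by itself it gives no control as $g$ grows. The announcement \cite{Al} is reported to include explicit constants, and we do not know what they yield in this range. We make no use of \cite{Al,OAI}.

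\subsection{Principal ideas}

The Fourier coefficients of a Galois-stable set of $D$ newforms of level dividing $N$ generate an order of discriminant $N^{O(D)}$. We bound each lattice index which occurs by discriminants of this kind. It is essential to estimate indices and not exponents, since exponents would cost a further factor $g$.

For Theorem B we also need to control how far the Galois representations of a newform are reducible. As in the method of Faltings and Raynaud \cite{Fa,Ra}, we show that a character which occurs is close to the trivial or the cyclotomic character, and then we apply the Weil bounds. Reducible primes were bounded in this way by Billerey--Dieulefait \cite{BD}. We need prime powers, including those above the level, where the ramification may be very wild. There we use an integral version of Tate's argument \cite{Ta}, with a loss which is polynomial in the level.

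For Theorem C we bound the height by a congruence ideal. This follows the strategy of Frey \cite{Fr}, Murty--Pasten \cite{MP} and von K\"anel \cite{vK} for elliptic curves. The link between heights and discriminants of Hecke algebras appears in \cite{Ul}.

For Theorem A we twist a newform until its character is tame, apart from a bounded contribution at $2$. A large level then forces a large cyclotomic subfield of the coefficient field, as Brumer \cite{Br} observed for the trivial character. Hence the twisted form lies in a space of dimension $O_S(g^2)$. Theorem B allows us to undo the twist, and to pass to the other members of the isogeny class.

\subsection{Plan of the paper}

Section \ref{sec:prelim} recalls facts on heights and newforms. Section \ref{sec:hecke} treats Hecke orders, and Section \ref{sec:local} contains the local estimate. We prove the isogeny estimate in Section \ref{sec:iso} and the average bound in Section \ref{sec:av}. Section \ref{sec:es} deals with the effective Shafarevich conjecture and with the lower bounds.

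\subsection{Conventions and notations}

Constants implied by $\ll$ and $O$ in the proofs are absolute and effective. Homomorphisms of abelian varieties over $\QQ$ are defined over $\QQ$. A newform is a normalized cuspidal newform of weight two on some $\Gamma_1(M)$.

We put $G=\Gal(\bar\QQ/\QQ)$, and we identify its abelianization with $\prod_p\ZZ_p^\times$ by the cyclotomic characters. The inertia group $I_p$ maps onto $\ZZ_p^\times$. For an integer $j\geq1$, the ramification group $I_p^j$ in the upper numbering maps onto $1+p^j\ZZ_p$. A character $\psi$ of $G$ has components $\psi_p$, and $\psi(\textnormal{Frob}_q)=\prod_{p\neq q}\psi_p(q)$ if $\psi$ is unramified at $q$. We write $\Nm$ for the absolute norm of an ideal.

\section{Heights and newforms}\label{sec:prelim}

This section fixes notation and lists the standard results which we need.

\subsection{Faltings heights}

Let $A$ be an abelian variety over $\QQ$ of dimension $g$. Let $\Lambda\subset\CC^g$ be the period lattice of a basis of the invariant differentials on its N\'eron model over $\ZZ$. Then $h(A)=-\frac12\log\vol(\Lambda)$. The stable height $h_F(A)$ is the corresponding normalized height over a field of semi-stable reduction. It depends only on $A_{\bar\QQ}$, and $h_F(A)\leq h(A)$. Both heights are additive in products. By \cite{Fa,Ra}, any isogeny $\varphi:A\to A'$ satisfies
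\begin{equation}\label{eq:var}
|h(A)-h(A')|\leq\tfrac12\log\deg\varphi,\qquad |h_F(A)-h_F(A')|\leq\tfrac12\log\deg\varphi .
\end{equation}

\subsection{Newforms}

Let $f=\sum a_nq^n$ be a newform of level $M$ and character $\chi$. Let $F_f$ be its coefficient field, with ring of integers $\OO_f$ and degree $g_f$. Every conjugate of $a_n$ has absolute value at most $2n$, and at most $2\sqrt n$ if $n$ is prime.

We use the model of $X_1(M)$ on which the cusp $\infty$ is rational. Let $A_f$ be the quotient of its Jacobian, with connected kernel, which is attached to $f$. It has dimension $g_f$ and endomorphism algebra $F_f$. For a prime $\lambda\mid\ell$ of $F_f$, its Tate module gives an odd irreducible representation $V_\lambda$ of $G$, of dimension two over $F_{f,\lambda}$. For $q\nmid\ell M$, the element $\textnormal{Frob}_q$ has characteristic polynomial $X^2-a_qX+\chi(q)q$ on $V_\lambda$.

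By Ribet \cite{Ri} and Khare--Wintenberger \cite{KW}, an abelian variety over $\QQ$ is of product $\GL$-type if and only if it is isogenous to a product of varieties $A_f$. By Carayol \cite{Ca}, if $\lambda\nmid p$, then the conductor exponent of $V_\lambda$ at $p$ is $v_p(M)$, and the traces of the elements of $I_p$ lie in $F_f$.

\begin{lemma}\label{lem:ram}
Let $p$ be a prime and let $a\geq\max(1,v_p(M))$. Let $K_0$ be the completion of the maximal unramified extension of $\QQ_p$.
\begin{itemize}
\item[(i)] If $\lambda\nmid p$ and $u>a-1$, then $I_p^u$ acts trivially on $V_\lambda$.
\item[(ii)] There is a finite Galois extension $L/K_0$, with $\Gal(L/K_0)^u=1$ for $u>a-1$, over which $A_f$ has good or totally toric reduction.
\end{itemize}
\end{lemma}

\begin{proof}
If $u>0$ and $I_p^u$ acts non-trivially, then the conductor exponent is at least $1+u$. This gives (i).

For (ii), take $\ell\neq p$, and let $L$ be cut out by the semi-simplification of the action of $I_p$ on $V_\ell(A_f)$. By Grothendieck's theorem, $L/K_0$ is finite and $A_f$ is semi-stable over $L$. The rational character group of the toric part is an $F_f$-vector space of $\QQ$-dimension at most $g_f$. Hence this dimension is $0$ or $g_f$.
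\end{proof}

\section{Hecke orders}\label{sec:hecke}

We first bound the discriminants of orders generated by Fourier coefficients. Then we estimate the distance from a lattice over such an order to a lattice over the maximal order.

Let $N$ be an even integer, and let $\Sigma$ be a Galois-stable set of newforms of levels dividing $N$. Put $D=|\Sigma|$, so that $D\leq N^2$. Put $\OO_\Sigma=\prod\OO_f$, with one factor for each Galois orbit in $\Sigma$. For $n$ and $d$ prime to $N$, the Fourier coefficients and the characters define elements $a_n$ and $\chi(d)$ of $\OO_\Sigma$. Let $\TT_\Sigma$ be the additive span of the products $\chi(d)a_n$. The Hecke relations show that it is a subring.

\begin{lemma}\label{lem:disc}
The following statements hold.
\begin{itemize}
\item[(i)] There are $D$ integers $n_i\leq N^6$, prime to $N$, with $0<|\det(a_{n_i}(f))_{i,\,f\in\Sigma}|\leq N^{8D}$. In particular $[\OO_\Sigma:\TT_\Sigma]\cdot|\disc\OO_\Sigma|^{1/2}\leq N^{8D}$.
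\item[(ii)] For every prime $\ell$, the elements $\chi(d)a_n$ with $\ell\nmid n$ span $\TT_\Sigma\otimes\ZZ_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
The series $f^\flat=\sum_{(n,N)=1}a_n(f)q^n$, for $f\in\Sigma$, lie in $S_2(\Gamma_1(N^3))$. They are linearly independent by strong multiplicity one. A nonzero form in this space vanishes at $\infty$ to order at most $N^6$, so we can choose the $n_i$ with nonzero determinant. Hadamard's inequality bounds the determinant by $(2N^6\sqrt D)^D\leq N^{8D}$. This proves (i).

Part (ii) is a variant of a lemma of Wiles; compare \cite[Lemma 5.1]{ARS}. We may assume that $\ell\nmid N$, so that $\ell$ is odd. Let $\phi:\TT_\Sigma\to\ZZ$ be an additive map which vanishes modulo $\ell$ on the stated elements. For each $d$, the series $\sum_{(n,N)=1}\phi(\chi(d)a_n)q^n$ is a linear combination of the $f^\flat$ and has integer coefficients. Its reduction modulo $\ell$ is killed by $q\,d/dq$. By Katz \cite{Ka}, this operator is injective on weight two cusp forms in odd characteristic prime to the level. Hence $\phi$ vanishes modulo $\ell$, and Nakayama's lemma gives (ii).
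\end{proof}

\begin{lemma}\label{lem:hull}
Let $\Lambda$ be a $\TT_\Sigma$-stable $\ZZ_\ell$-lattice in $\bigoplus(F_f\otimes\QQ_\ell)^{r_f}$, where the sum runs over the orbits in $\Sigma$. Let $\Sigma_j$ be the union of the orbits with $r_f\geq j$. Then
$$[\OO_\Sigma\Lambda:\Lambda]\quad\text{divides}\quad\prod_{j\geq1}[\OO_{\Sigma_j}:\TT_{\Sigma_j}].$$
\end{lemma}

\begin{proof}
We compare lengths. For this we may extend scalars to the ring of integers of a finite unramified extension of $\QQ_\ell$ whose residue field has more than $D$ elements. We keep the same notation after this extension. Then $\OO=\OO_\Sigma$ is a product of at most $D$ discrete valuation rings.

We choose $x_1,x_2,\dotsc\in\Lambda$ successively. We require that, for each maximal ideal $\mathfrak m$ of $\OO_{\Sigma_j}$, the elements $x_1,\dotsc,x_j$ are linearly independent in $\OO\Lambda/\mathfrak m\OO\Lambda$ over $\OO/\mathfrak m$. Since $\Lambda$ spans this space, each $\mathfrak m$ excludes for $x_j$ only a proper subspace of $\Lambda/\ell\Lambda$. At most $D$ proper subspaces cannot cover $\Lambda/\ell\Lambda$, so the choice is possible.

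Put $L_j=\OO x_1+\dotsb+\OO x_j$. By Nakayama's lemma, $L_j=\OO\Lambda$ for large $j$, and $L_j/L_{j-1}$ is free over $\OO_{\Sigma_j}$ with basis $x_j$. The image of $\Lambda\cap L_j$ in this quotient contains $\TT_{\Sigma_j}x_j$. Adding the lengths proves the lemma.
\end{proof}

Let $\mathfrak c=\prod\mathfrak c_f$ be the largest ideal of $\OO_\Sigma$ which is contained in $\TT_\Sigma$. If $\vee$ denotes duality for the trace form, then $\mathfrak c=(\OO_\Sigma\TT_\Sigma^\vee)^\vee$. Lemma \ref{lem:hull}, applied to $\TT_\Sigma^\vee$ at each prime, gives $[\TT_\Sigma:\mathfrak c]\leq[\OO_\Sigma:\TT_\Sigma]$. Therefore
\begin{equation}\label{eq:cond}
\prod\Nm(\mathfrak c_f)=[\OO_\Sigma:\mathfrak c]\leq N^{16D}.
\end{equation}

\section{Torsion subgroups with cyclotomic inertia}\label{sec:local}

Here we show that a torsion subgroup on which inertia acts through the cyclotomic character has Hodge--Tate weights close to $0$ and $1$, with an explicit error.

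Let $\ell$ be a prime, and let $K_0$ be the completion of the maximal unramified extension of $\QQ_\ell$. Let $W$ be its ring of integers and $I$ its absolute Galois group. Let $C$ be the completion of $\bar K_0$, and put $\Gamma=\Gal(K_0(\mu_{\ell^\infty})/K_0)=\ZZ_\ell^\times$. We fix an integer $a\geq1$ and a finite Galois extension $L/K_0$ with $\Gal(L/K_0)^u=1$ for $u>a-1$. We write $G_L\subset I$ for the absolute Galois group of $L$. On a $\Gamma$-module, $[\gamma]$ denotes the action of $\gamma\in\Gamma$, and $\gamma$ denotes multiplication by the $\ell$-adic integer $\gamma$.

\begin{proposition}\label{prop:local}
Let $B$ be an abelian variety over $K_0$ with good or totally toric reduction over $L$. Let $U\subset B[\ell^\infty](\bar K_0)$ be a finite $I$-stable subgroup on which $I$ acts through $\Gamma$. Then every $\gamma\in1+\ell^{a+2}\ZZ_\ell$ satisfies
$$\ell^{2a+10}([\gamma]-1)([\gamma]-\gamma)U=0.$$
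\end{proposition}

The proof uses the following lemma, which is modelled on Tate's normalized traces \cite{Ta}.

\begin{lemma}\label{lem:tate}
Let $\gamma\in1+\ell^2\ZZ_\ell$, and let $U$ be a finite $\ZZ_\ell[\Gamma]$-module with $([\gamma]-1)U\subset\ell^2U$. If $\phi:U\to\OO_C/\ell^n$ is additive and $G_L$-equivariant, then $\ell^{a+2}\phi(([\gamma]-1)U)=0$.
\end{lemma}

\begin{proof}
1. The different of $L/K_0$ has valuation $\int_{-1}^\infty(1-|\Gal(L/K_0)^u|^{-1})\,du\leq a$. Let $(x_i)$ be a $W$-basis of $\OO_L$, and let $(y_i)$ be its dual basis for the trace form. Then $\ell^ay_i\in\OO_L$. The maps
$$\phi_i(m)=\sum_{\sigma\in I/G_L}\sigma\bigl(x_i\phi(\sigma^{-1}m)\bigr)$$
are $I$-equivariant. The sum $\sum_iy_i\sigma(x_i)$ is $1$ for $\sigma\in G_L$ and is $0$ otherwise, so that $\ell^a\phi=\sum\ell^ay_i\phi_i$. It therefore suffices to prove $\ell^2\phi(([\gamma]-1)U)=0$ when $\phi$ is $I$-equivariant.

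2. In that case the values of $\phi$ are fixed by the kernel of $I\to\Gamma$. Ax's theorem \cite{Ax} approximates an almost invariant element by an invariant one, with a loss of valuation at most $\ell/(\ell-1)^2\leq2$. Hence $\ell^2\phi$ takes values in $W[\mu_{\ell^\infty}]/\ell^n$.

3. We may assume that $\gamma\neq1$, and we put $j=v_\ell(\gamma-1)\geq2$. As a $\Gamma$-module,
$$W[\mu_{\ell^\infty}]=W[\mu_{\ell^j}]\oplus X,\qquad X=\bigoplus_{m>j}X_m,$$
where $X_m$ is the $W[\mu_{\ell^j}]$-span of the primitive $\ell^m$-th roots of unity. The module $X_m$ has a basis of such roots. In this basis $[\gamma]^{\ell^{m-1-j}}-1$ is diagonal, with entries $\zeta-1$ for primitive $\ell$-th roots of unity $\zeta$. These entries divide $\ell$, and the operator is a multiple of $[\gamma]-1$. Thus there is an additive map $\tau:X\to X$ with $\tau\circ([\gamma]-1)=\ell$.

Let $Y$ be the projection of $\ell^2\phi(U)$ to $X/\ell^n$. We have $([\gamma]-1)Y\subset\ell^2Y$, and so $\ell Y\subset\ell^2\tau(Y)$. Hence, if $\ell^b$ kills $Y$ for some $b\geq2$, then so does $\ell^{b-1}$. It follows that $\ell Y=0$, and then $([\gamma]-1)Y=0$. Since $[\gamma]$ is trivial on $W[\mu_{\ell^j}]$, the lemma follows.
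\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Put $T=T_\ell(B)$ and $d=\dim B$. Choose $\sigma\in I^{a+2}\subset G_L$ with image $\gamma$. In the toric case, $T$ is an extension of $\ZZ_\ell^d$ by $\ZZ_\ell(1)^d$ over $L$, and $(\sigma-1)(\sigma-\gamma)$ kills $T$. We may therefore assume that $B_L$ has good reduction.

1. Put $e=[L:K_0]$. The Herbrand function $\psi_{L/K_0}$ has slope $e$ beyond $a-1$, so that $I^{a+2}\subset G_L^{3e}$. By Fontaine \cite[Th\'eor\`eme A]{Fo2}, the group $G_L^{3e}$ acts trivially on the points of every finite flat commutative group scheme over $\OO_L$ which is killed by $\ell^2$. We apply this to the subquotient $U/\ell^2U$ of $B[\ell^\infty]$, and we get $([\gamma]-1)U\subset\ell^2U$.

2. The integral Hodge--Tate sequence is a $G_L$-equivariant complex
$$0\to\OO_C(1)^d\xrightarrow{\ \beta\ }T\otimes\OO_C\xrightarrow{\ \alpha\ }\OO_C^d\to0$$
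whose cohomology is killed by $\ell^2$; see \cite{Fo1} and \cite[Th\'eor\`eme II.1.1]{Far}. We reduce it modulo a power $\ell^n$ which kills $U$, and we view $U$ inside $T\otimes\OO_C/\ell^n$. After this reduction, $\ell^2$ kills $\ker\beta$, and $\ell^4\ker\alpha$ lies in the image of $\beta$. For $x\in\ker\alpha$, write $\ell^4x=\beta(y)$ and put $\alpha'(x)=\ell^2y$. This defines an additive equivariant map $\alpha':\ker\alpha\to(\OO_C(1)/\ell^n)^d$ with $\beta\alpha'=\ell^6$.

3. Lemma \ref{lem:tate}, applied to the components of $\alpha$, shows that $U_1=\ell^{a+2}([\gamma]-1)U$ lies in $\ker\alpha$. The twist $U_1(-1)$ again satisfies the hypothesis of the lemma, because $U_1$ is a quotient of $U$ and $\gamma\equiv1\bmod\ell^2$. Applying the lemma to the components of $\alpha'$, we obtain $\ell^{a+2}\alpha'(([\gamma]-\gamma)U_1)=0$. Composing with $\beta$ completes the proof.
\end{proof}

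\section{Isogeny estimates}\label{sec:iso}

The aim of this section is the following theorem. We first bound the depth of reducibility for a single newform, and then we compare lattices.

\begin{theorem}\label{thm:iso}
Let $A$ and $A'$ be abelian varieties over $\QQ$ of dimension $g$, both isogenous to $\prod A_{f_i}^{e_i}$. If the levels of the $f_i$ divide $N$, then there is an isogeny $\varphi:A\to A'$ with $\log\deg\varphi\ll g\log N$.
\end{theorem}

After replacing $N$ by $2N$, we assume in this section that $N$ is even.

\subsection{The reducibility ideal}

Let $f$ be a newform of level dividing $N$, and let $\lambda$ be a prime of $F_f$. Let $k_\lambda$ be the supremum of the integers $k\geq0$ with the following property: for some $G$-stable $\OO_{f,\lambda}$-lattice $T\subset V_\lambda$, the module $T/\lambda^kT$ has a $G$-stable submodule isomorphic to $\OO_f/\lambda^k$.

\begin{proposition}\label{prop:red}
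The product $J_f=\prod\lambda^{k_\lambda}$ is a nonzero ideal of $\OO_f$, and $\log\Nm(J_f)\ll g_f\log N$.
\end{proposition}

\begin{proof}
Let $\lambda\mid\ell$, and let $U\cong\OO_f/\lambda^k$ be a submodule as above. It is a torsion subgroup of an abelian variety $B$ isogenous to $A_f$. The group $G$ acts on it by a character $\psi:G\to(\OO_f/\lambda^k)^\times$, which is unramified outside $\ell N$. We claim that every prime $q\neq\ell$ with $q\equiv1\bmod N^3$ satisfies
\begin{equation}\label{eq:eis}
N^{12}(a_q-q-1)\in\lambda^k .
\end{equation}
Lemma \ref{lem:ram} (i) gives $\psi_p(q)=1$ for $p\mid N$ with $p\neq\ell$. Hence $z=\psi(\textnormal{Frob}_q)$ equals $\psi_\ell(q)$. Since $\chi(q)=1$, we have $z^2-a_qz+q=0$, and so
$$(z-1)(z-q)=(a_q-q-1)z.$$

Suppose that $\ell\mid N$, and put $a=v_\ell(N)$. Then $q\in1+\ell^{a+2}\ZZ_\ell$, and $\ell^{2a+10}$ divides $N^{12}$. Lemma \ref{lem:ram} (ii) and Proposition \ref{prop:local} give (\ref{eq:eis}).

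Suppose that $\ell\nmid N$. Then $\ell$ is odd, and $U$ extends to a finite flat group scheme over the ring $W$ of Section \ref{sec:local}. The reduction of $\psi_\ell$ modulo $\lambda$ has values in $\mathbb F_\ell^\times$. Hence the Jordan--H\"older factors of this group scheme have order $\ell$, and their generic fibers are isomorphic. By the classification of Oort--Tate \cite{OT}, they are all $\ZZ/\ell\ZZ$ or all $\mu_\ell$. Thus the group scheme is \'etale or multiplicative. So $z=1$ or $z=q$, and (\ref{eq:eis}) follows again.

Linnik's theorem provides primes $q\equiv1\bmod N^3$ and $q'\equiv1\bmod qN^3$ of size $N^{O(1)}$. One of them differs from $\ell$, so every $\lambda^k$ as above contains
$$N^{12}(a_q-q-1)(a_{q'}-q'-1).$$
By the Weil bounds, this element is nonzero and has norm $N^{O(g_f)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iso}}

We may assume that the $f_i$ are pairwise non-conjugate. Let $\Sigma$ be the union of their orbits. We write $\OO=\OO_\Sigma$, $\TT=\TT_\Sigma$ and $J=\prod J_{f_i}\subset\OO$. A subscript $\ell$ denotes the tensor product with $\ZZ_\ell$, and we put $E_\ell=\OO\otimes\QQ_\ell$. Let $B_i$ be any variety isogenous to $A_{f_i}$ with $\End(B_i)=\OO_{f_i}$, and put $A_0=\prod B_i^{e_i}$. In steps 1--4 we construct an isogeny $A\to A_0$ of degree $N^{O(g)}$.

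\medskip
1. Fix a prime $\ell$. The module $T=\bigoplus T_\ell(B_i)$ is free of rank two over $\OO_\ell$. Put $\MM=\End_{\OO_\ell}(T)$. Let $\rho:G\to\MM^\times$ be the Galois action, and let $R\subset\MM$ be the $\ZZ_\ell$-span of $\rho(G)$. The algebra $\MM\otimes\QQ$ acts on $V_\ell(A)\cong\bigoplus V_\ell(B_i)^{e_i}$, and $\Lambda=T_\ell(A)$ is stable under $R$. It need not be stable under $\TT$.

As in Wiles' treatment of pseudo-representations \cite{Wi}, we diagonalize a complex conjugation. Its eigenmodules $T^\pm\subset T$ are free of rank one, and $2T\subset T^+\oplus T^-$. In a basis of $T^+\oplus T^-$ we write $\rho(\sigma)=(x_{ij}(\sigma))$, and we denote the matrix units by $\epsilon_{ij}$. Then $2\MM\subset M_2(\OO_\ell)$. Further, $R$ contains $2\epsilon_{11}$ and $2\epsilon_{22}$, and hence it contains all $4x_{ij}(\sigma)\epsilon_{ij}$.

\medskip
2. Let $\lambda$ be a maximal ideal of $\OO_\ell$, with normalized valuation $v$. Put $b=\min_\sigma v(x_{12}(\sigma))$ and $b'=\min_\sigma v(x_{21}(\sigma))$. These are finite by irreducibility, and they are at least $-v(2)$. We claim that
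\begin{equation}\label{eq:bb}
b+b'\leq k_\lambda .
\end{equation}
We may suppose that $k=b+b'>0$. Then $x_{ii}(\sigma^2)\equiv x_{ii}(\sigma)^2\bmod\lambda^k$, which forces the bounded functions $x_{ii}$ to be $\lambda$-integral. We rescale one basis vector so that $b$ becomes $0$. The new basis spans a $G$-stable lattice, and its first vector spans a stable submodule modulo $\lambda^k$. This proves (\ref{eq:bb}).

It follows that $b$ and $b'$ are at most $k_\lambda+v(2)$. Hence $\OO R$ contains $8J\,M_2(\OO_\ell)$, and so
\begin{equation}\label{eq:OR}
16J\MM\Lambda\subset\OO\Lambda .
\end{equation}

\medskip
3. Put $Y=\{y\in E_\ell:y\epsilon_{12}\in R\}$ and $Z=\{z\in E_\ell:z\epsilon_{21}\in R\}$. For $y\in Y$ and $z\in Z$, the scalar matrix $yz$ lies in $R$. Multiplying on the left by $4x_{11}(\sigma)\epsilon_{11}$ and on the right by $4x_{22}(\sigma)\epsilon_{22}$ shows that $Y$ is stable under $4\tr\rho(\sigma)$.

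Invertible $2\times2$ matrices satisfy
$$\tr(x)\tr(y)=\tr(xy)+\det(y)\tr(xy^{-1}),\qquad 2\det(x)=\tr(x)^2-\tr(x^2).$$
By the first identity, the elements $\det\rho(\sigma)$ and $\det\rho(\sigma)\tr\rho(\tau)$ span a $\ZZ_\ell$-algebra. This algebra contains $\TT_\ell$ by Lemma \ref{lem:disc} (ii). By the second identity, $2\TT_\ell$ lies in the span of the products of at most three traces. Hence $2^7\TT_\ell Y\subset Y$.

Let $\mathfrak a\subset E_\ell$ be the $\TT_\ell$-module generated by all $2^{11}x_{12}(\sigma)x_{21}(\tau)$. We have shown that $\mathfrak a\subset R$, and (\ref{eq:bb}) gives $\OO\mathfrak a\supset2^{11}J_\ell$. Thus $\Lambda_1=\mathfrak a\Lambda$ is a $\TT$-stable sublattice of $\Lambda$. By (\ref{eq:OR}) it satisfies $\OO\Lambda_1\supset2^{15}J^2\MM\Lambda$. Therefore
$$[\MM\Lambda:\Lambda]\leq[\MM\Lambda:2^{15}J^2\MM\Lambda]\cdot[\OO\Lambda_1:\Lambda_1].$$
We apply Lemma \ref{lem:hull} to $\Lambda_1$, with $r_{f_i}=2e_i$. Here $\sum_j|\Sigma_j|=2g$. Taking the product over $\ell$, and using Lemma \ref{lem:disc} (i) and Proposition \ref{prop:red}, we get
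\begin{equation}\label{eq:index}
\prod_\ell[\MM\Lambda:\Lambda]\leq2^{30g}N^{16g}\prod\Nm(J_{f_i})^{4e_i}=N^{O(g)}.
\end{equation}

\medskip
4. The module $P_i=\Hom(A,B_i)$ is projective of rank $e_i$ over $\OO_{f_i}$. By the theorems of Steinitz and Minkowski, it has a free submodule of index $m_i\leq|\disc\OO_{f_i}|^{1/2}$. Bases of these submodules define an isogeny $\varphi:A\to A_0$.

Steps 2 and 3 show that $R\otimes\QQ=\MM\otimes\QQ$. Hence Faltings' theorem \cite{Fa} gives
$$P_i\otimes\ZZ_\ell=\Hom_G(\Lambda,T_\ell(B_i))=\Hom_\MM(\MM\Lambda,T_\ell(B_i)).$$
By Morita equivalence, $\MM\Lambda$ is isomorphic to $\bigoplus T_\ell(B_i)^{e_i}$. So $\varphi$ maps $\MM\Lambda$ onto a sublattice of $T_\ell(A_0)$ whose index is the $\ell$-part of $\prod m_i^2$. Now (\ref{eq:index}) and Lemma \ref{lem:disc} (i) give $\deg\varphi=N^{O(g)}$.

\medskip
5. The duals $B_i^\vee$ also have maximal endomorphism rings. Hence the above yields isogenies $A\to A_0^\vee$ and $A'^\vee\to A_0$ of degree $N^{O(g)}$. Composing the first with the dual of the second proves Theorem \ref{thm:iso}. \qed

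\section{Height and level}\label{sec:av}

We now bound the height of $A_f$ by the norm of the ideal $\mathfrak c_f$. Summing over $f$ will give the following theorem.

\begin{theorem}\label{thm:av}
Let $\mathcal X$ be a Galois-stable set of Dirichlet characters modulo $N$. Let $\Sigma$ be the set of all newforms of level dividing $N$ with character in $\mathcal X$. Then
$$\sum\max(0,h(A_f))\ll|\Sigma|\log N,$$
where the sum runs over the Galois orbits in $\Sigma$.
\end{theorem}

The orbit of $f$ has $g_f$ elements. Thus Theorem C follows from Theorems \ref{thm:av} and \ref{thm:iso}, together with (\ref{eq:var}) and Markov's inequality.

\begin{proof}
We define $\TT_\Sigma$ and $\mathfrak c$ with respect to the even integer $2N$. By (\ref{eq:cond}), it suffices to prove for each $f\in\Sigma$ that
\begin{equation}\label{eq:hc}
h(A_f)\leq\log\Nm(\mathfrak c_f)+O(g_f\log N).
\end{equation}
Let $M$ be the level of $f$, and put $X=X_1(M)(\CC)$ and $g=g_f$. For each embedding $\sigma:F_f\to\CC$, put $\omega_\sigma=f^\sigma dq/q$. For $\gamma\in H_1(X,\ZZ)$, put $w(\gamma)=(\int_\gamma\omega_\sigma)_\sigma\in\CC^g$. Let $\Lambda$ be the image of $w$. It is the period lattice of $A_f$ in the basis $(\omega_\sigma)$, and $\Lambda\otimes\QQ$ has dimension two over $F_f$.

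\medskip
1. The differentials in a N\'eron basis of $A_f$ pull back to forms $\sum_\sigma c_{j\sigma}\omega_\sigma$ with integral $q$-expansions; see \cite[\S6.1]{CES}. We apply Lemma \ref{lem:disc} (i) to the orbit of $f$. The coefficients of index $n_i$ of these forms make up a non-singular integer matrix. Hence $|\det(c_{j\sigma})|\geq(2N)^{-8g}$, and so
\begin{equation}\label{eq:h1}
h(A_f)\leq-\tfrac12\log\vol(\Lambda)+O(g\log N).
\end{equation}

2. Let $H\subset H_1(X,\ZZ)$ consist of the classes on which all differentials orthogonal to the $\omega_\sigma$ have integral zero. Put $\Lambda'=w(H)$. For $\gamma\in H_1(X,\ZZ)$ and $\gamma'\in H$, Riemann's bilinear relations express the intersection number as
$$\gamma\cdot\gamma'=\pm\sum_\sigma\frac{\textnormal{Im}\bigl(\overline{w_\sigma(\gamma)}\,w_\sigma(\gamma')\bigr)}{\|\omega_\sigma\|^2},\qquad\|\omega\|^2=\frac i2\int_X\omega\wedge\bar\omega .$$
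Integration over the region $\textnormal{Im}(\tau)>1$ gives $\|\omega_\sigma\|^2\geq\pi e^{-4\pi}$. Step 3 will show that $\Lambda'$ is a lattice. The matrix of intersection numbers between bases of $\Lambda$ and $\Lambda'$ then has a nonzero integer determinant. Hence
\begin{equation}\label{eq:h2}
\vol(\Lambda)\vol(\Lambda')\geq\prod\|\omega_\sigma\|^4\geq e^{-O(g)}.
\end{equation}

3. The cosets of $\Gamma_1(M)$ in $\textnormal{SL}_2(\ZZ)$ have representatives with entries at most $2M^2$. By Schreier's lemma, $\Gamma_1(M)$ is generated by matrices with entries $O(M^4)$. If such a matrix has lower left entry $c\neq0$, we compute its period between two points of imaginary part $1/|c|$. Since $|a_n(f^\sigma)|\leq2n$, the period has absolute value at most $4\sum_{n\geq1}e^{-2\pi n/|c|}\leq|c|$. Thus there are $F_f$-independent vectors $w_1,w_2\in\Lambda$ with entries $O(N^4)$. Hadamard's inequality, applied to the $2g$ vectors $a_{n_i}w_j$, gives
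$$\vol(\OO_fw_1+\OO_fw_2)\leq N^{O(g)}.$$

Put $r=|(\ZZ/N\ZZ)^\times|$. The operator $\sum_d\sum_{\chi\in\mathcal X}\chi(d)^{-1}\langle d\rangle$ is an integral combination of diamond operators. It acts by $r$ on forms with character in $\mathcal X$, and by $0$ on forms with any other character. Hence each $t\in r\mathfrak c_f$ is induced by an integral Hecke operator on $X$ which kills the orthogonal complement of the $\omega_\sigma$. This operator maps $H_1(X,\ZZ)$ into $H$. Therefore $\Lambda'$ contains $r\mathfrak c_fw_1+r\mathfrak c_fw_2$, and
$$\vol(\Lambda')\leq\Nm(\mathfrak c_f)^2N^{O(g)}.$$
Together with (\ref{eq:h1}) and (\ref{eq:h2}), this proves (\ref{eq:hc}).
\end{proof}

\section{Effective Shafarevich conjecture}\label{sec:es}

In this last section we prove the upper bound of Theorem A, in a slightly more precise form, and we construct the examples for Theorems A and B.

\begin{theorem}\label{thm:es}
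Let $A$ be an abelian scheme over $S$ of product $\GL$-type and of relative dimension $g$. Let $g_*$ be the largest dimension of a simple factor of $A_\QQ$. Then
$$h_F(A)\ll N_S^4\,g\,g_*\log(2g).$$
\end{theorem}

\subsection{Levels and twists}

We use the following bound of Serre \cite[\S4.9, Proposition 9]{Se}. If the wild inertia group at $p$ acts on $V_\lambda$ through a group $P$, where $\lambda\nmid p$, then the conductor exponent of $V_\lambda$ is at most
\begin{equation}\label{eq:serre}
2+2\Bigl(\frac{\log|P|}{\log p}+\frac1{p-1}\Bigr).
\end{equation}

\begin{lemma}\label{lem:level}
Let $f$ be a newform whose level $M$ divides a power of $N_S$.
\begin{itemize}
\item[(i)] Each prime $p$ satisfies $p^{v_p(M)}\leq2^{10}p^4g_f^4$.
\item[(ii)] There is a Dirichlet character $\xi$ with $[F_f(\xi):F_f]\leq2$ such that the newform $f_0$ attached to $f\otimes\xi^{-1}$ has the following properties. Its character has order at most $N_S$. Its level $M_0$ divides a power of $N_S$, and
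$$M_0\ll16^sN_S^2\,g_f\,g_{f_0}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be the image of wild inertia at $p$. The eigenvalues of its elements have degree at most $2g_f$ over $\QQ$, so $P$ has exponent at most $4g_f$. It has a diagonalizable subgroup of index at most $2$. Thus $|P|\leq32g_f^2$, and (\ref{eq:serre}) gives (i).

We turn to (ii). Write the character of $f$ as $\chi=\prod\chi_p$. For odd $p$, let $\xi_p$ be the character of $p$-power order whose square agrees with $\chi_p$ on $1+p\ZZ_p$. It is a power of $\chi_p$. Let $\xi_2$ be an even character whose square agrees with $\chi_2$ on $1+4\ZZ_2$; we take it to be trivial if $M$ is odd. Put $\xi=\prod\xi_p$. Then $[F_f(\xi):F_f]\leq2$. The character $\chi\xi^{-2}$ of $f_0$ has components of order at most $p$, so its order is at most $N_S$.

Let $p^{b_p}$ be the largest order of an element in the projective image of $P$. This image is the same for $f$ and $f_0$. If an element has eigenvalue ratio $\zeta$, then $\tr^2/\det$ takes the value $2+\zeta+\zeta^{-1}$ on it. Hence both $F_f$ and $F_{f_0}$ contain the real subfield of $\QQ(\mu_{p^{b_p}})$, whose degree is at least $p^{b_p}/4$. These fields are linearly disjoint as $p$ varies. Therefore
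$$\prod_{p\mid N_S}p^{b_p}\leq4^s\min(g_f,g_{f_0}).$$

Let $P_0$ be the image of wild inertia for $f_0$. If $p$ is odd, then $P_0$ is a $p$-subgroup of $\textnormal{SL}_2$, and so it is cyclic of order $p^{b_p}$. If $p=2$, then its determinants are $\pm1$, so it contains at most four scalars. Its projective image is cyclic or dihedral, and hence $|P_0|\leq2^{b_2+3}$. By (\ref{eq:serre}), the integer $v_p(M_0)-2b_p$ is at most $2$ for $p\geq5$, at most $3$ for $p=3$, and at most $10$ for $p=2$. This proves (ii).
\end{proof}

Let $A$ be as in Theorem \ref{thm:es}, and let $N$ be the least common multiple of the levels of its simple factors. These levels divide a power of $N_S$, and Lemma \ref{lem:level} (i) gives
\begin{equation}\label{eq:logN}
\log N\ll\log N_S+s\log(2g).
\end{equation}
Together with Theorem \ref{thm:iso}, this proves the second upper bound of Theorem B.

\subsection{Proof of Theorem \ref{thm:es}}

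Put $\mathcal L=\log N_S+s\log(2g)$. Suppose that $A_\QQ$ is isogenous to $\prod A_{f_i}^{e_i}$. By Theorem \ref{thm:iso}, (\ref{eq:var}) and (\ref{eq:logN}), we have
\begin{equation}\label{eq:split}
h_F(A)\leq\sum e_ih_F(A_{f_i})+O(g\mathcal L).
\end{equation}
Let $f$ be one of the $f_i$, and take $\xi$, $f_0$ and $M_0$ from Lemma \ref{lem:level}. Since $g_{f_0}\leq2g_f$, we have $\log M_0\ll\mathcal L$.

\medskip
1. We compare the heights attached to $f$ and $f_0$. Let $B$ be isogenous to $A_{f_0}$ with $\End(B)=\OO_{f_0}$. Put $F'=F_f(\xi)=F_{f_0}(\xi)$. Let $B'$ be the twist of the Serre tensor product $\OO_{F'}\otimes_{\OO_{f_0}}B$ by $\xi:G\to\OO_{F'}^\times$. A direct sum of copies of $\OO_{F'}$ is free over $\OO_{f_0}$. Hence a power of $B'$ is isomorphic over $\bar\QQ$ to a power of $B$, and so
$$h_F(B')/\dim B'=h_F(B)/g_{f_0}.$$
On the other hand, $B'$ and $A_f^{[F':F_f]}$ have the same Frobenius traces, so they are isogenous by \cite{Fa}. Two applications of Theorem \ref{thm:iso} now give
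$$h_F(A_f)/g_f\leq h_F(A_{f_0})/g_{f_0}+O(\mathcal L).$$

2. We apply Theorem \ref{thm:av} at level $M_0$, with $\mathcal X$ the Galois orbit of the character of $f_0$. Here $|\mathcal X|\leq N_S$. For each character, the space of cusp forms has dimension at most $[\textnormal{SL}_2(\ZZ):\Gamma_0(M_0)]\leq2^sM_0$. Hence
$$h_F(A_{f_0})\leq h(A_{f_0})\ll2^sN_SM_0\,\mathcal L\ll32^sN_S^3\,g_f\,g_{f_0}\,\mathcal L.$$

3. Steps 1 and 2 give $h_F(A_f)\ll32^sN_S^3g_f^2\mathcal L$. Further, $\sum e_ig_{f_i}^2\leq gg_*$ and $32^s\mathcal L\ll N_S\log(2g)$. The theorem now follows from (\ref{eq:split}). \qed

\medskip
The factor $g_*$ is lost in step 2, where one term of Theorem \ref{thm:av} is bounded by the whole sum. There is no such loss if the conjugates of $f_0$ make up a fixed positive proportion of the forms in that sum.

\subsection{Lower bounds}

\begin{proposition}\label{prop:lower}
Let $E$ be the elliptic curve $y^2=x^3-x$. For every $g\geq16$ there are isogenous abelian schemes $A$ and $A'$ over $\ZZ[1/2]$, of product $\GL$-type and of relative dimension $g$, with
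$$h_F(A')=g\,h_F(E),\qquad h_F(A)\geq h_F(A')+\tfrac18g\log(g/16).$$
Every isogeny between them has degree at least $(g/16)^{g/4}$.
\end{proposition}

\begin{proof}
The curve $E$ has complex multiplication by $\ZZ[i]$ and good reduction outside $2$. Choose $n\geq2$ with $4^n\leq g<4^{n+1}$, and put $K=\QQ(E[2^n])$. This field is an abelian extension of $\QQ(i)$. It is unramified outside $2$, and its degree $d$ over $\QQ$ is at most $4^n$.

Some quotient $E_n$ of $E_K$ by a cyclic subgroup of order $2^n$ has endomorphism ring $\ZZ+2^n\ZZ[i]$. The formula of Nakkajima--Taguchi \cite{NT} gives
$$h_F(E_n)=h_F(E)+\tfrac12(n-1+2^{-n})\log2.$$
The Weil restrictions $\Res_{K/\QQ}E_n$ and $\Res_{K/\QQ}E_K$ are isogenous, and they have good reduction outside $2$. Their stable heights are $dh_F(E_n)$ and $dh_F(E)$. Over $\bar\QQ_\ell$, their Tate module is a sum of representations induced from Hecke characters of $\QQ(i)$ of type $(1,0)$ or $(0,1)$. By Hecke, each of these belongs to a newform. So by \cite{Fa} both varieties are of product $\GL$-type.

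Put $m=\lfloor g/d\rfloor$, and define
$$A=(\Res_{K/\QQ}E_n)^m\times E^{g-md},\qquad A'=(\Res_{K/\QQ}E_K)^m\times E^{g-md}.$$
We have $md\geq g/2$ and $(n-1)\log2\geq\frac12\log(g/16)$. This gives the assertions on heights, and the bound on degrees follows from (\ref{eq:var}).
\end{proof}

This completes the proofs of Theorems A and B; for $g<16$ one may take $E^g$ in Theorem A (ii).

\end{document}
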